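# The Price of Escaping a Conformity Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine what it costs to move a forward-looking group out of a coordination trap when the planner cannot choose the equilibrium. Agents make binary decisions at staggered dates, the decisions are complements, and the game has a potential, as every staggered-revision model with one aggregate stock does. Subsidies may depend on the recipient but not on what others do. The least expected outlay that secures a monotone goal in every equilibrium equals the potential that the goal forgoes. No design of private information lowers this price, and public announcements approach it. Policy design against the worst equilibrium therefore reduces to ordinary optimal control. The general construction uses a small public lottery. Starting from the trap, goals that rise over time need no lottery: a distant promise and an explicit subsidy schedule produce a unique equilibrium at the same price. The results are exact in continuous time and carry explicit error bounds in discrete time.

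*Keywords:* conformity, big push, unique implementation, potential games, perfect-foresight dynamics. *JEL:* C72, C73, D62, D86.

## 1 Introduction

> *"But 'tis very difficult, and indeed impossible, that a thousand persons shou'd agree in any such action."*
> — Hume (1740, III.2.7)

A group can remain for a long time in an arrangement that its members would gladly leave together. In Galindo-Silva (2026), people stop maintaining independent judgment because questioning is stigmatized when it is rare. In Krugman (1991) and Matsuyama (1991), workers stay out of a modern sector because too few others have entered. In each case the aggregate moves slowly, and those who decide today care about those who will decide tomorrow. The same inherited state can then be followed by recovery or by collapse.

This multiplicity creates a problem for anyone who wants to help. A subsidy that makes recovery one equilibrium among several may be wasted. A subsidy meant to exclude failure must be tested against the worst beliefs it permits, and those beliefs change with the subsidy. Galindo-Silva (2026, Section 4.3) finds how long support must last and gives amounts that suffice, but leaves the least-cost policy open. What is the least that a guarantee can cost?

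The answer is a formula. Let $\Pi$ be the potential of the dynamic game, the function of the whole history of decisions whose marginal values are the agents' private gains. The price of guaranteeing a goal $\mathcal E$ is

$$
\mathcal C(\mathcal E)=\sup\Pi-\sup_{\mathcal E}\Pi .
$$

The planner pays what she would pay a single person whose payoff was $\Pi$. When moves are simultaneous and offers are public, she generally pays more, because she must also buy the group's way across the valley of the potential that separates the trap from the goal. Staggered timing removes that charge.

The paper makes two contributions. The first is the formula (Theorem 1). It holds for every inherited state and every monotone goal, with arbitrary cost heterogeneity and any number of symmetrically interacting groups. The lower bound allows secret offers and private signals. The policy that approaches it is public. It pays each cohort the shortfall the cohort would face if targeted support ended immediately afterwards, and adds a small payment that follows a random walk.

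The second contribution concerns a group that starts in the trap (Theorem 2). An arbitrarily small subsidy, together with a promise at an arbitrarily distant date, then makes every equilibrium at least as high as the best unsubsidized one. This requires no potential. With a potential, any goal that rises over time can be implemented uniquely at the price above by a deterministic schedule.

The problem is the dynamic counterpart of the divide-and-conquer problem of Segal (2003) and Winter (2004). With simultaneous moves, private information can lower the cost (Halac, Lipnowski and Rappoport, 2021; Morris, Oyama and Takahashi, 2024). The closest antecedent of the formula is Morris, Oyama and Takahashi (2022), who characterize optimal transfers in team production, under optimally designed private information, through the potential and the core. Sákovics and Steiner (2012) and Heijmans (2023) design subsidies in global games. Here the optimal policy uses no private information and no uncertainty about fundamentals.

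In dynamic settings, Guimaraes and Machado (2018) study stimulus when exogenous shocks already make the equilibrium unique. Koh, Sanguanmoo and Uzui (2024) implement the largest equilibrium through public information that responds to observed play. My policies do not respond to play, and the goal may lie far above every unsubsidized equilibrium.

Several tools are borrowed. The potential of perfect-foresight dynamics is due to Hofbauer and Sorger (1999), and the monotone comparison of paths to Oyama, Takahashi and Hofbauer (2008). The lower bound uses the idea of Ui (2001) that a potential survives the addition of information. The lottery lemma adapts the translation argument of Frankel and Pauzner (2000); see also Burdzy, Frankel and Pauzner (2001) and Levin (2001). That perturbations can select potential maximizers is known in related models (Cecchin and Delarue, 2022; Daudin, Jackson and Seeger, 2026), and I do not claim it as a contribution. The payments telescope as in Shapley (1971), and Theorem 2 uses a version of the sliding method of Berestycki and Nirenberg (1991).

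Section 2 describes the environment. Section 3 establishes the price, Section 4 treats escape from the trap, and Section 5 solves an example. The appendices contain the proofs.

## 2 The environment

### 2.1 Agents, dates, and payoffs

*Decisions.* Agents form a standard Borel space $\mathcal A$ with a finite measure $\mu$, which includes the planner's discounting. Agent $a$ decides once, at date $t(a)\ge0$, whether to act. I assume $\int\sqrt t\,d\mu<\infty$. A *profile* is the set $X\subseteq\mathcal A$ of agents who act, and profiles that differ by a null set are identified. The gain from acting is $v(a,X)-k(a)$. The cost $k$ is integrable. The return $v$ is bounded, is measurable in $a$, and may depend on both earlier and later decisions.

**Assumption 1 (Complementarity).** If $X\subseteq Y$, then $v(a,X)\le v(a,Y)$. If $\mu(X_j\triangle X)\to0$, then $v(a,X_j)\to v(a,X)$.

**Assumption 2 (Staggering).** There is $\ell>0$ such that $|v(a,X)-v(a,Y)|\le\ell h$ for all $a$ whenever $X$ and $Y$ differ only at dates in a half-open interval of length $h$.

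**Assumption 3 (Potential).** There is a function $\Pi$ such that, whenever $X\subseteq Y$,

$$
\int_{Y\setminus X}[v(a,X)-k(a)]\,d\mu\;\le\;\Pi(Y)-\Pi(X)\;\le\;\int_{Y\setminus X}[v(a,Y)-k(a)]\,d\mu. \tag{1}
$$

Assumption 2 says that those who move within a short interval have little influence on anyone. Assumption 3 is the nonatomic form of an exact potential (Monderer and Shapley, 1996). By (1), $\Pi$ is bounded and continuous. Write

$$
\Pi^*:=\sup_X\Pi(X),\qquad D:=\sup_a\,[v(a,\mathcal A)-v(a,\emptyset)].
$$

### 2.2 Staggered revision

The leading case follows Matsui and Matsuyama (1995), with heterogeneous costs. There are $n$ groups of unit mass. Members of group $i$ revise their status at rate $\delta_i>0$, and everyone discounts at rate $r>0$. An agent is a triple $(i,t,u)$: a member of group $i$ who revises at date $t$ and has cost rank $u\in[0,1]$. Her cost $k_i(u)$ is nondecreasing and integrable in $u$, and $d\mu=\delta_ie^{-rt}dt\,du$.

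If a share $B_{it}$ of the revisers act, the stocks move from the inherited $J_0\in[0,1]^n$ according to $\dot J_{it}=\delta_i(B_{it}-J_{it})$. The return is

$$
v((i,t,u),X)=\int_t^\infty e^{-(r+\delta_i)(t'-t)}R_i(J_{t'})\,dt'.
$$

The flow return $R$ is nondecreasing and $L$-Lipschitz in the maximum norm. Decisions in an interval of length $h$ move each stock by at most $\delta_ih$. Assumptions 1 and 2 therefore hold, with $\ell=L\max_i\delta_i/(r+\min_i\delta_i)$.

If $R=\nabla\Phi$, which is automatic when $n=1$, Assumption 3 holds with

$$
\Pi(X)=\int_0^\infty e^{-rt}\Phi(J_t)\,dt-\int_Xk\,d\mu. \tag{2}
$$

To see this, differentiate (2) along the segment from $\mathbf 1_X$ to $\mathbf 1_Y$. The derivative is $\int_{Y\setminus X}(v-k)\,d\mu$ with $v$ evaluated at the intermediate profile, and monotonicity gives (1).

In the conformity application, acting means maintaining independent judgment, and $R$ is the return to doing so net of stigma. Section 4.2 treats the original discrete-time version.

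### 2.3 Policies and guarantees

A *policy* consists of a probability space $(\Omega,\mathbb P)$, an information structure, and a subsidy. The information structure is a sub-$\sigma$-field $\mathcal G$ of the product $\sigma$-field on $\mathcal A\times\Omega$ with respect to which $a$ is measurable. It describes what each agent knows when she decides. The subsidy $s(a,\omega)\ge0$ is $\mathcal G$-measurable, is integrable under $\nu:=\mu\otimes\mathbb P$, and is paid if the agent acts. The planner commits to it, and it cannot depend on other agents' actions.

A policy is *public* if each agent knows exactly the announcements made to everyone up to her date. Past play is then a function of past announcements, so observing it adds nothing. A policy is *deterministic* if $\Omega$ is a single point.

A *plan* is a set $X\in\mathcal G$, with realized profile $X_\omega$. Its expected return is $V^X:=\mathbb E_\nu[v(a,X_\omega)\mid\mathcal G]$. A plan is an *equilibrium* if

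$$
\{V^X+s>k\}\subseteq X\subseteq\{V^X+s\ge k\}.
$$

Under a deterministic policy, these are the perfect-foresight paths.

**Definition 1 (Price of a goal).** A *goal* is a nonempty family $\mathcal E$ of profiles that contains every superset of each of its members. A policy *guarantees* $\mathcal E$ if $X_\omega\in\mathcal E$ almost surely in every equilibrium. Its *outlay* is the supremum of $\int_Xs\,d\nu$ over equilibria. The *price* $\mathcal C(\mathcal E)$ is the infimum of the outlays of policies that guarantee $\mathcal E$.

Examples of goals are that a given set of agents act, that a stock pass a threshold by a deadline, and that the stocks stay above a prescribed path.

## 3 What a guarantee costs

### 3.1 The price formula

**Theorem 1 (The price of a guarantee).** *Under Assumptions 1–3, every goal has price*

$$
\mathcal C(\mathcal E)=\Pi^*-\sup_{X\in\mathcal E}\Pi(X). \tag{3}
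$$

*The infimum is unchanged if only public policies are allowed. If membership in $\mathcal E$ depends only on decisions before some date, the policy can also be required to end at a finite date.*

The proof is in Appendix B. The lower bound holds because every policy has an equilibrium that nearly maximizes potential plus subsidies. If that equilibrium meets the goal, the subsidies must make up for the potential lost.

*The policy.* Choose a target $A\in\mathcal E$ with nearly the highest potential in $\mathcal E$. Fix a short length $h$ and a large integer $M$, and divide the agents into blocks $\mathcal A_m:=\{mh\le t<(m+1)h\}$. At each date $mh$, $m\ge1$, the planner announces a fair coin toss $\xi_m\in\{-1,1\}$. Set

$$
\eta:=M\ell h,\qquad \theta:=\eta(\xi_1+\dots+\xi_m)\ \text{ on }\mathcal A_m,\qquad \Delta^*:=\eta+DM^{-1/2}. \tag{4}
$$

Consider an auxiliary game in which everyone who acts receives $\theta$ and the members of $A$ dated before $mh$ are compelled to act. Let $Z^m$ be its greatest equilibrium. For any $\Delta>\Delta^*$, the planner offers each $a\in\mathcal A_m$

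$$
s=(\theta+\Delta+\ell h)_+\;+\;\mathbf 1_A\,\bigl(k-\theta-V^{Z^{m+1}}\bigr)_+ . \tag{5}
$$

The first term is common to everyone at a date, and its expected cost can be made as small as desired. It keeps the worst equilibrium above the best equilibrium of each auxiliary game. The second term is therefore enough to bring in the next block of the target. Summed over blocks, these payments telescope to at most the loss of potential, up to the cost of the lottery.

The goal is met for every realization of the lottery, and only the outlay is random. Public sunspots do not affect the guarantee, since they do not change the iterated best responses that bound every equilibrium from below.

### 3.2 The planner's problem

**Corollary 1 (One decision problem).** *Let $W$ be a bounded, measurable, nondecreasing function of the profile. Under Assumptions 1–3,*

$$
\sup_{\text{policies}}\ \inf_{\text{equilibria }X}\ \mathbb E\Bigl[W(X_\omega)-\int_{X_\omega}s\,d\mu\Bigr]=\sup_X\,[W(X)+\Pi(X)]-\Pi^* .
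$$

The left side is a problem over subsidies, information structures and worst-case equilibria. The right side involves no strategic interaction.

Under staggered revision, the potential at given shares is highest when the cheapest agents act. For goals stated in terms of stocks, both suprema in (3) are therefore values of the deterministic control problem

$$
\sup_{B}\int_0^\infty e^{-rt}\Bigl[\Phi(J_t)-\sum_i\delta_i\int_0^{B_{it}}k_i(u)\,du\Bigr]dt,\qquad \dot J_{it}=\delta_i(B_{it}-J_{it}), \tag{6}
$$

solved once without the goal and once with it.

For instance, let $J_+^{RE}$ be the stock above which every unsubsidized path recovers, as in Galindo-Silva (2026). Suppose it can be passed by date $T$. The least cost of making recovery irreversible by then is the fall in the value of (6) caused by the constraint $J_T>J_+^{RE}$. A temporary program approaches this cost, although it may run past $T$.

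### 3.3 Uniform subsidies

The schedule (5) is targeted. If costs are private, the planner may be confined to payments that depend only on the date. The group still behaves as one decision maker. For a deterministic subsidy $b$, write $\Pi_b(X):=\Pi(X)+\int_Xb\,d\mu$.

**Proposition 1 (What a given schedule can secure).** *Under Assumptions 1–3, the following are equivalent for a deterministic subsidy $b$ and a profile $A$.*

1. $\sup_{X\supseteq A}\Pi_b(X)=\sup_X\Pi_b(X)$.
2. *For every $\epsilon>0$ there is a public supplement $\tau\ge0$, common to all agents at each date, such that $\int\tau\,d\nu\le\epsilon$ and every equilibrium $Y$ under $b+\tau$ has $\mathbb E\mu(A\setminus Y_\omega)\le\epsilon$.*
3. *The same holds with arbitrary nonnegative supplements and information structures.*

For any restricted class of schedules, the worst-equilibrium constraint thus becomes the single incentive constraint in part 1. Uniform payments leave rents to low-cost agents, so (3) is in general only a lower bound on their cost. I do not obtain a closed form for the best uniform schedule.

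### 3.4 The roles of timing and of the lottery

Neither ingredient can be dropped in general. Let $\mu(\mathcal A)=1$, $v(a,X)=\mu(X)$ and $k\equiv c\in(0,1)$, and let the goal be that everyone acts. Then $\Pi(X)=\mu(X)^2/2-c\mu(X)$. If dates are spread uniformly over $[0,1]$, the price is $(c-\tfrac12)_+$.

Now take a deterministic policy. If $\mu\{s>y\}\le c-y$ for some $y\in(0,c)$, no one outside $\{s>y\}$ strictly wants to join that set, and the least equilibrium misses the goal. A guarantee therefore costs at least

$$
\int_0^c(c-y)\,dy=\frac{c^2}{2}>\Bigl(c-\frac12\Bigr)_+,
$$

which is the divide-and-conquer cost. If all dates coincide, a public policy is only a mixture of deterministic ones, and the same bound applies.

## 4 Leaving the trap: distant promises and deterministic support

### 4.1 Unique implementation without a lottery

Return to staggered revision. Let $\Psi_i(J)$ be the measure of ranks $u$ with $k_i(u)<R_i(J)/(r+\delta_i)$. The *trap* $J^\circ$ is the least fixed point of the nondecreasing map $\Psi$. A target $A$ is *rising* if $(i,t,u)\in A$ implies $(i,t',u)\in A$ for all $t'\ge t$. An example is the requirement that, from some date on, every cohort act at the rate of a high steady state.

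**Theorem 2 (Escape from the trap).** *Consider staggered revision from $J_0=J^\circ$.*

1. *No potential is assumed. Fix any $\epsilon>0$ and any $T$. Pay $\epsilon$ to everyone who acts, and a further $D$ to everyone who acts from date $T$ on. Then every equilibrium contains the greatest unsubsidized equilibrium.*
2. *Suppose $R=\nabla\Phi$ and $A$ is rising. For every $\epsilon>0$ there is a deterministic policy with exactly one equilibrium. That equilibrium contains $A$, and the outlay is at most $\Pi^*-\sup_{X\supseteq A}\Pi(X)+\epsilon$.*

The proof is in Appendix C. In part 1, the present cost tends to zero as $\epsilon\downarrow0$ and $T\uparrow\infty$. So if recovery from the trap is possible without help, it can be guaranteed almost for free.

The reason is that the trap is stationary, so a recovery that can start today can also start at any later date. The promise ensures that it starts by $T$. Agents who expect it to start by some date face nearly the incentives of a recovery that starts slightly earlier, and the small subsidy covers the difference. The starting date unravels to the present.

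Part 2 uses the same order when the target is not self-sustaining. The planner first secures the target in the distant future, where discounting makes it cheap. She then advances its starting date in small steps, paying the agents added at each step only their shortfall. Up to a vanishing error, the potential falls at every step, so she never pays for a descent that is later reversed.

### 4.2 Discrete revision dates

In Galindo-Silva (2026) there is one group, dates are integers, and the discount factor is $\beta$. With $\lambda=\beta(1-\delta)$,

$$
J_{t+1}=(1-\delta)J_t+\delta B_t,\qquad v=(1-\lambda)\sum_{j\ge0}\lambda^jR(J_{t+1+j}).
$$

Take $R$ nondecreasing and $L$-Lipschitz, with $\Phi'=R$. Cohort $t$ has weight $\delta\beta^t$, and the potential is $(1-\lambda)\sum_t\beta^t\Phi(J_{t+1})-\int_Xk\,d\mu$. The trap is the least fixed point of $J\mapsto\mathrm{Leb}\{u:k(u)<R(J)\}$. A whole cohort now moves at once, so Assumption 2 holds only for integer $h$, with $\ell=L\delta$.

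**Proposition 2 (Discrete time).** *In this model, for every goal and every integer $M\ge1$,*

$$
0\le\mathcal C(\mathcal E)-\Bigl[\Pi^*-\sup_{\mathcal E}\Pi\Bigr]\le\frac{L\delta}{1-\beta}\Bigl[\frac{2M\delta}{\sqrt{1-\beta}}+(M+1)\delta+\frac1{\sqrt M}\Bigr].
$$

*If the group starts in the trap and the goal is that a rising target act, the right side can be replaced by $2L\delta^2/(1-\beta)$, using deterministic policies.*

As the period shrinks with $\delta/(1-\beta)$ fixed, the two errors are $O(\delta^{1/6})$ and $O(\delta)$. The first rate follows by taking $M$ of order $\delta^{-1/3}$.

## 5 A worked example

Take one group in continuous time with $r=\delta=1$, $k\equiv0$ and $R(J)=J-c$, where $\tfrac13<c<\tfrac23$. The group starts in the trap $J_0=0$, and the goal is that every reviser act. At stock $j$, the returns if all later revisers act and if none does are

$$
v^\uparrow(j)=\frac j3-\frac{3c-1}6,\qquad v^\downarrow(j)=\frac j3-\frac c2 .
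$$

Thus $v^\uparrow$ turns positive at $(3c-1)/2$, and acting becomes dominant above $3c/2$.

The greatest unsubsidized equilibrium consists of whole cohorts and is rising, by (12) below. Its first movers would receive $v^\uparrow(0)<0$, so it is empty. Lemma 1 then gives $\Pi^*=\Pi(\emptyset)=0$. Along the target path, $d\mu=dj$, so $\Pi(\mathcal A)=\int_0^1(j^2/2-cj)\,dj=-(3c-1)/6$.

| What the planner buys | Payment at stock $j$ | Outlay | At $c=0.4$ |
|---|---|---|---|
| The goal as one equilibrium | $(-v^\uparrow(j))_+$ | $(3c-1)^2/24$ | 0.0017 |
| A guarantee at least cost | $-v^\uparrow(0)$ | $(3c-1)/6$ | 0.0333 |
| A guarantee by dominance, cohort by cohort | $(-v^\downarrow(j))_+$ | $3c^2/8$ | 0.0600 |

The last two rows are limits of guaranteeing policies. The second is the schedule of Theorem 2, which here tends to a constant payment backed by a distant promise. The third carries the stock all the way to the level at which recovery is assured, and overpays by $(2-3c)^2/24$. As $c\downarrow\tfrac13$, the least cost tends to zero while the cost of that push tends to $1/24$.

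## 6 Conclusion

When decisions are staggered, guaranteeing a goal costs the potential that the goal forgoes. The planner needs no secrecy to reach this price, and she can compute it without solving for the equilibrium set. From the trap, goals that rise over time need no randomization either.

The formula rests on commitment, targeted offers and symmetric externalities. Without targeting, Proposition 1 reduces the problem to a single incentive constraint but does not solve it. Without symmetry, part 1 of Theorem 2 survives, but I have no formula for the price. Both questions remain open.

## Appendix A. Equilibrium tools and the lottery lemma

Fix an information structure. Because $\mathcal A$ is standard Borel and $v$ is continuous in the profile, $v(a,X_\omega)$ is jointly measurable.

An *auxiliary game* has a deterministic set $F$ of agents compelled to act and an integrable $\mathcal G$-measurable payment $p$ of either sign. Define

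$$
\underline\Gamma(X):=F\cup\{V^X+p>k\},\qquad\overline\Gamma(X):=F\cup\{V^X+p\ge k\}.
$$

An equilibrium satisfies $\underline\Gamma(X)\subseteq X\subseteq\overline\Gamma(X)$. Both maps are monotone. By Assumption 1 and dominated convergence, $\underline\Gamma$ commutes with increasing unions and $\overline\Gamma$ with decreasing intersections.

Iterating $\underline\Gamma$ from the empty plan therefore gives a least equilibrium $\underline X=\underline\Gamma(\underline X)$. Iterating $\overline\Gamma$ from the full plan gives a greatest equilibrium $\overline X=\overline\Gamma(\overline X)$. Induction on the iterates shows that

$$
X\supseteq\underline\Gamma(X)\ \Rightarrow\ X\supseteq\underline X,\qquad X\subseteq\overline\Gamma(X)\ \Rightarrow\ X\subseteq\overline X. \tag{7}
$$

For a plan, let $\Pi_p(X):=\mathbb E\,\Pi(X_\omega)+\int_Xp\,d\nu$. If $X\subseteq Y$ are plans, then $Y\setminus X\in\mathcal G$, so taking expectations in (1) gives

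$$
\int_{Y\setminus X}(V^X+p-k)\,d\nu\le\Pi_p(Y)-\Pi_p(X)\le\int_{Y\setminus X}(V^Y+p-k)\,d\nu. \tag{8}
$$

**Lemma 1 (Improvement).** *Under Assumptions 1 and 3, for every plan $X\supseteq F$ there is an equilibrium $Y$ with $\Pi_p(Y)\ge\Pi_p(X)$.*

*Proof.* Set $X_0=X$ and $X_{j+1}=X_j\cup\underline\Gamma(X_j)$. The left inequality in (8) shows that $\Pi_p(X_j)$ is nondecreasing. The union $Y_0$ of these plans satisfies $Y_0\supseteq\underline\Gamma(Y_0)$.

Next set $Y_{j+1}=Y_j\cap\overline\Gamma(Y_j)$. The right inequality in (8) shows that $\Pi_p(Y_j)$ is nondecreasing. The property $Y_j\supseteq\underline\Gamma(Y_j)$ is preserved, because $\underline\Gamma(Y_{j+1})\subseteq\underline\Gamma(Y_j)\subseteq Y_j\cap\overline\Gamma(Y_j)$.

Hence $Y=\bigcap_jY_j$ satisfies $\underline\Gamma(Y)\subseteq Y\subseteq\overline\Gamma(Y)$. Continuity of $\Pi_p$ along monotone sequences completes the proof. ∎

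**Lemma 2 (Lottery).** *Maintain Assumptions 1 and 2, and let agents observe the tosses in (4). Fix $F$, a deterministic integrable $b$, and $\Delta>\Delta^*$. The greatest equilibrium with payment $b+\theta$ is contained in the least equilibrium with payment $b+\theta+\Delta$.*

*Proof.* Absorb $b$ into $k$. A *position* $(m,Q,z)$ consists of a block index $m$, a set $Q$ of earlier agents who have acted, and a real number $z$. In the game starting there, block $j\ge m$ is paid $z+\eta(\xi_{m+1}+\dots+\xi_j)$, and returns are $v(a,Q\cup X)$. Let $\underline X(m,Q,z)$ and $\overline X(m,Q,z)$ be its extremal equilibria. For $a\in\mathcal A_m$, let $\underline V(a;m,Q,z)$ and $\overline V(a;m,Q,z)$ be the corresponding expected returns.

*Step 1: continuations.* After block $m$ has moved and the next toss is announced, the least equilibrium continues as the least equilibrium of the position reached.

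Indeed, its continuation is an equilibrium at that position, so it contains the least one. Replace it by the least one. This weakly lowers the returns of block $m$ and leaves the other branch of the toss unchanged. The new plan $X$ thus satisfies $X\supseteq\underline\Gamma(X)$. By (7) it contains the original plan, so the replacement changed nothing. The argument for the greatest equilibrium is symmetric.

*Step 2: comparison of positions.* Suppose $v(a,Q'\cup X)+z'\le v(a,Q\cup X)+z$ for every $a$ and every continuation profile $X$. Induction on the iterates gives $\underline X(m,Q',z')\subseteq\underline X(m,Q,z)$. This applies in two cases:

- $Q'\subseteq Q$ and $z'=z$;
- $Q'$ and $Q$ differ only within $M$ consecutive blocks and $z'=z-\eta$, by Assumption 2.

*Step 3: a continuity bound.* I claim that

$$
\underline V(a;m,Q,z+\eta)\le\underline V(a;m,Q,z)+\Delta^*. \tag{9}
$$

Let $N$ be the first $j\ge1$ with $\xi_{m+1}+\dots+\xi_{m+j}=1$. Drive the economy that starts at $z$ by the tosses $\xi$. Drive the economy that starts at $z+\eta$ by the opposite tosses for the first $N$ steps and by the same tosses afterwards. The second sequence is also independent and fair.

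In block $m+N$, the first economy pays $z+\eta$ and the second pays $z$. Their pasts differ only in the preceding $N$ blocks. If $N\le M$, Steps 1 and 2 show that from block $m+N$ on, the second economy's least equilibrium is contained in the first's. The realized return of $a$ in the second economy then exceeds that in the first by at most $N\ell h\le\eta$.

If $N>M$, the excess is at most $D$. By the reflection principle,

$$
\mathbb P(N>M)=2^{-M}\binom{M}{\lfloor M/2\rfloor}\le M^{-1/2}.
$$

Taking expectations proves (9).

*Step 4: closing the gap.* Let $I(\Delta)$ be the statement that $\overline X(m,Q,z)\subseteq\underline X(m,Q,z+\Delta)$ at every position. It holds for $\Delta>D$. Suppose that $\Delta>\Delta^*$ and that $I(\Delta+\eta)$ holds. For $a\in\mathcal A_m$, (9) gives

$$
\overline V(a;m,Q,z)\le\underline V(a;m,Q,z+\Delta+\eta)<\underline V(a;m,Q,z+\Delta)+\Delta .
$$

So each member of the current block who acts in $\overline X(m,Q,z)$ also acts in $\underline X(m,Q,z+\Delta)$. By Step 2, this remains true if the second economy has a larger past. Step 1 and induction over blocks, along each sequence of tosses, now give $I(\Delta)$.

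Descending in steps of $\eta$ proves $I(\Delta)$ for every $\Delta>\Delta^*$. The lemma is the case of position $(0,\emptyset,0)$. ∎

## Appendix B. Proofs of the price results

Write $\|\theta\|:=\int|\theta|\,d\nu$. Since $\mathbb E|\theta|\le\eta\sqrt m$ on $\mathcal A_m$,

$$
\|\theta\|\le M\ell\sqrt h\int\sqrt t\,d\mu .
$$

Both $\|\theta\|$ and $\Delta^*$ can therefore be made arbitrarily small, by choosing first $M$ large and then $h$ small.

**Proof of Theorem 1.**

*Step 1: the lower bound.* Take any policy and any profile $X$. Lemma 1 gives an equilibrium $Y$ with $\Pi_s(Y)\ge\Pi_s(X)\ge\Pi(X)$. That is,

$$
\int_Ys\,d\nu\ge\Pi(X)-\mathbb E\,\Pi(Y_\omega). \tag{10}
$$

If the policy guarantees $\mathcal E$, then $\mathbb E\,\Pi(Y_\omega)\le\sup_{\mathcal E}\Pi$. Taking the supremum over $X$ gives the lower bound in (3).

*Step 2: the policy guarantees its target.* Fix $A\in\mathcal E$ and let $A_m:=A\cap\{t<mh\}$. Let $Y$ be any plan with $Y\supseteq\{V^Y+s>k\}$ under (5). Every equilibrium has this property. I show by induction that $A_m\subseteq Y$. The case $m=0$ is trivial.

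Suppose $A_m\subseteq Y$, and put $Y':=Y\cup A_{m+1}$. The two plans differ only in block $m$, so $V^{Y'}\le V^Y+\ell h$. Since $s\ge\theta+\Delta+\ell h$,

$$
A_{m+1}\cup\{V^{Y'}+\theta+\Delta>k\}\subseteq Y'.
$$

By (7), $Y'$ contains the least equilibrium with compelled set $A_{m+1}$ and payment $\theta+\Delta$. By Lemma 2, it contains $Z^{m+1}$. Hence $V^Y\ge V^{Z^{m+1}}-\ell h$. On $A\cap\mathcal A_m$, formula (5) now gives $V^Y+s\ge k+\Delta>k$. Thus $A_{m+1}\subseteq Y$.

*Step 3: the outlay.* Let $g_m$ be the supremum of $\Pi_\theta$ over plans that contain $A_m$. Let $X$ be any equilibrium with compelled set $A_{m+1}$ and payment $\theta$. Remove from $X$ the members of $A\cap\mathcal A_m$ for whom $V^X+\theta<k$. The remaining plan contains $A_m$. The right inequality in (8), together with $X\subseteq Z^{m+1}$, gives

$$
g_m\ge\Pi_\theta(X)+\int_{A\cap\mathcal A_m}(k-\theta-V^X)_+\,d\nu\ge\Pi_\theta(X)+\int_{A\cap\mathcal A_m}\bigl(k-\theta-V^{Z^{m+1}}\bigr)_+\,d\nu .
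$$

By Lemma 1, the supremum of $\Pi_\theta(X)$ over these equilibria is $g_{m+1}$. The targeted payments to block $m$ therefore cost at most $g_m-g_{m+1}$.

Now $g_0\le\Pi^*+\|\theta\|$. Also $g_m\ge\Pi_\theta(A)=\Pi(A)$, because $\theta$ has mean zero. Summing over blocks and adding the common payment yields

$$
\int s\,d\nu\le\Pi^*-\Pi(A)+2\|\theta\|+(\Delta+\ell h)\mu(\mathcal A). \tag{11}
$$

The last two terms can be made arbitrarily small. Optimizing over $A\in\mathcal E$ proves (3) with public policies.

*Step 4: temporary policies.* Suppose $\mathcal E$ depends only on decisions before $T$. For $T'\ge T$, delete all agents dated $T'$ or later. The resulting game satisfies the assumptions, and its potential is at most $\Pi^*$. Apply Steps 2 and 3 to it with target $A\cap\{t<T'\}\in\mathcal E$, and pay nothing from $T'$ on.

By complementarity, any equilibrium of the full game, restricted to dates before $T'$, has the property used in Step 2. The goal is therefore guaranteed. Finally, $\Pi(A\cap\{t<T'\})\to\Pi(A)$ as $T'\to\infty$. ∎

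**Proof of Corollary 1.** In the equilibrium $Y$ of (10), the planner receives at most $\mathbb E[W(Y_\omega)+\Pi(Y_\omega)]-\Pi(X)$. Letting $\Pi(X)\uparrow\Pi^*$ gives the upper bound. Conversely, for any $A$, Step 2 and (11) secure a payoff arbitrarily close to $W(A)+\Pi(A)-\Pi^*$. ∎

**Proof of Proposition 1.** *Part 1 implies part 2.* Fix $\gamma>0$ and $\Delta>\Delta^*$, and set $\tau=(\theta+\gamma+\Delta)_+$. Let $p=b+\gamma\mathbf 1_A+\theta$. Since $b+\tau\ge p+\Delta$, (7) and Lemma 2 show that every equilibrium $Y$ under $b+\tau$ contains every equilibrium with payment $p$.

For any profile $X\supseteq A$, Lemma 1 gives an equilibrium $Z$ with payment $p$ such that

$$
\Pi_b(X)+\gamma\mu(A)\le\Pi_p(Z)\le\sup\Pi_b+\|\theta\|+\gamma\,\mathbb E\mu(A\cap Y_\omega).
$$

Taking the supremum over $X$ and using part 1 gives $\mathbb E\mu(A\setminus Y_\omega)\le\|\theta\|/\gamma$. Choose $\gamma$ small, and then make $\|\theta\|$ and $\Delta$ small.

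*Part 2 implies part 3.* This is immediate.

*Part 3 implies part 1.* By Lemma 1, some equilibrium $Y$ under $b+\tau$ has $\mathbb E\,\Pi_b(Y_\omega)\ge\sup\Pi_b-2\epsilon$. By (1), adding the missing members of $A$ lowers this by at most

$$
\mathbb E\int_{A\setminus Y_\omega}\bigl(\sup|v|+|k-b|\bigr)\,d\mu .
$$

This tends to zero with $\epsilon$, because $\mathbb E\mu(A\setminus Y_\omega)\le\epsilon$ and the integrand is integrable. ∎

## Appendix C. Proofs of the escape results

**Proof of Theorem 2.** All policies here are deterministic. Let $Z^\circ$ be the set of agents with $k_i(u)<R_i(J^\circ)/(r+\delta_i)$. This profile keeps the stock at $J^\circ$ and is an unsubsidized equilibrium.

*Step 1: every equilibrium contains $Z^\circ$.* Take an equilibrium under any subsidy, and let $\underline J_i:=\inf_tJ_{it}$. Then $\underline J\le J^\circ$, so $\Psi(\underline J)\le J^\circ=J_0$. Almost every cohort has $B_{it}\ge\Psi_i(\underline J)$. Each stock is an average of its initial value and past shares, so $\underline J\ge\Psi(\underline J)$. Tarski's theorem gives $\underline J\ge J^\circ$, and the claim follows.

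*Step 2: delays.* Let $S_hX$ be the profile that follows $Z^\circ$ before date $h$ and then follows $X$ with delay $h$. Its stock at $t$ is the stock of $X$ at $(t-h)_+$. Consequently,

$$
v((i,t,u),S_hX)=v((i,t-h,u),X)\ \text{ for }t\ge h,\qquad|v(a,S_hX)-v(a,X)|\le\ell h .
$$

Write $\mathrm{cl}(F)$ for the greatest unsubsidized equilibrium with compelled set $F$. Suppose $F$ is rising and contains $Z^\circ$. Then so does $S_hF$, it too is rising, and $S_hF\subseteq F$. Every member of $S_h\mathrm{cl}(F)$ either lies in $S_hF$ or weakly gains from acting at the profile $S_h\mathrm{cl}(F)$. By (7),

$$
S_h\mathrm{cl}(F)\subseteq\mathrm{cl}(S_hF)\subseteq\mathrm{cl}(F). \tag{12}
$$

*Step 3: unraveling.* Suppose in addition that $F$ agrees with $Z^\circ$ before $T$, and let $Z=\mathrm{cl}(F)$. Suppose that $s>\ell h$ on $Z$ and that $s>k-v(\cdot,\emptyset)$ on $Z\cap\{t\ge T\}$. I claim that every equilibrium $Y$ contains $Z$.

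By Step 1 and dominance, $Y$ contains $Z^\circ$ and $Z\cap\{t\ge T\}$. Since $S_{jh}Z\subseteq Z$ by (12), it follows that $Y\supseteq S_{jh}Z$ whenever $jh\ge T$.

Now suppose $Y\supseteq S_{(j+1)h}Z$. Take $a\in S_{jh}Z\setminus Z^\circ$ with $t(a)<T$. She is the delayed copy of a member of $Z\setminus F$, so $v(a,S_{jh}Z)\ge k(a)$. Hence $v(a,Y)\ge k(a)-\ell h$, and she acts. Thus $Y\supseteq S_{jh}Z$. Downward induction to $j=0$ proves the claim.

*Step 4: part 1.* Take $F=Z^\circ$ and $h<\epsilon/\ell$. The compulsion does not bind, so $Z$ is the greatest unsubsidized equilibrium. On $Z$ we have $k-v(\cdot,\emptyset)\le D$. Step 3 applies.

*Step 5: the policy for part 2.* Fix $h>0$, $\gamma>0$ and an integer $K\ge1$, and let $T=Kh$. Put $F_m:=S_{mh}(A\cup Z^\circ)$ and $Z_m:=\mathrm{cl}(F_m)$. By (12), $S_hZ_m\subseteq Z_{m+1}\subseteq Z_m$, so

$$
0\le v(a,Z_m)-v(a,Z_{m+1})\le\ell h. \tag{13}
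$$

Offer

$$
s(a)=\begin{cases}
0,&a\notin Z_0,\\
k(a)-v(a,Z_{m+1})+\gamma,&a\in Z_m\setminus Z_{m+1},\ 0\le m<K,\\
\ell h+\gamma+\mathbf 1_{\{t(a)\ge T\}}\bigl(k(a)-v(a,\emptyset)\bigr)_+,&a\in Z_K.
\end{cases}
$$

The middle line is positive, because agents outside $Z_{m+1}$ have $v(a,Z_{m+1})<k(a)$.

Let $Y$ be an equilibrium. Step 3 gives $Y\supseteq Z_K$. The middle line then gives $Y\supseteq Z_{K-1}$, and so on up to $Y\supseteq Z_0\supseteq A$.

Conversely, every member of $Y\setminus F_0$ has $v(a,Y)\ge k(a)$. Inside $Z_0$ this follows from $Y\supseteq Z_0$, and outside $Z_0$ there is no subsidy. By (7), $Y\subseteq Z_0$. So $Z_0$ is the unique equilibrium.

*Step 6: the outlay.* Let

$$
e:=(\ell h+\gamma)\mu(\mathcal A)+\int_{\{t\ge T\}}\bigl(k-v(\cdot,\emptyset)\bigr)_+\,d\mu .
$$

By (13) and the right inequality in (1), the layer $Z_m\setminus Z_{m+1}$ costs at most

$$
\Pi(Z_{m+1})-\Pi(Z_m)+(\ell h+\gamma)\,\mu(Z_m\setminus Z_{m+1}).
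$$

The total outlay is therefore at most $\Pi^*-\Pi(Z_0)+e$.

It remains to compare $\Pi(Z_0)$ with the potential of an arbitrary $X\supseteq A$. Lemma 1 and uniqueness give $\Pi_s(X)\le\Pi_s(Z_0)$, so

$$
\Pi(X)\le\Pi(Z_0)+\int_{Z_0\setminus A}s\,d\mu .
$$

An agent in $Z_m\setminus Z_{m+1}$ who is not in $A$ is not in $F_m$, because $F_m\subseteq A\cup Z^\circ$ and $Z^\circ\subseteq Z_{m+1}$. She therefore has $k(a)\le v(a,Z_m)$, and by (13) her subsidy is at most $\ell h+\gamma$. The last integral is thus at most $e$.

The outlay is consequently at most $\Pi^*-\sup_{X\supseteq A}\Pi(X)+2e$. Taking $h$ and $\gamma$ small and $T$ large makes $2e\le\epsilon$. ∎

**Proof of Proposition 2.** The lower bound in Theorem 1 does not use Assumption 2. Lemma 2 and the derivation of (11) use it only for unions of consecutive blocks, so they apply with $h=1$ and $\ell=L\delta$. Here

$$
D\le L,\qquad\mu(\mathcal A)=\frac\delta{1-\beta},\qquad\int\sqrt t\,d\mu\le\frac{\mu(\mathcal A)}{\sqrt{1-\beta}},
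$$

the last by the Cauchy–Schwarz inequality. Substituting in (11) and letting $\Delta\downarrow\Delta^*$ gives the first bound.

The stock moves by at most $\delta$ per period, so the proof of Theorem 2(2) also applies with $h=1$. As $\gamma\downarrow0$ and $T\uparrow\infty$, $2e$ tends to $2L\delta^2/(1-\beta)$. ∎

## References

Berestycki, H. and L. Nirenberg (1991). On the method of moving planes and the sliding method. *Boletim da Sociedade Brasileira de Matemática* 22, 1–37.

Burdzy, K., D. Frankel and A. Pauzner (2001). Fast equilibrium selection by rational players living in a changing world. *Econometrica* 69, 163–189.

Cecchin, A. and F. Delarue (2022). Selection by vanishing common noise for potential finite state mean field games. *Communications in Partial Differential Equations* 47, 89–168.

Daudin, S., J. Jackson and B. Seeger (2026). A selection principle for submodular potential mean field games. arXiv:2612.15559.

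Frankel, D. and A. Pauzner (2000). Resolving indeterminacy in dynamic settings: The role of shocks. *Quarterly Journal of Economics* 115, 285–304.

Galindo-Silva, H. (2026). Conformity traps and the formation of independent judgment. arXiv:2608.18981.

Guimaraes, B. and C. Machado (2018). Dynamic coordination and the optimal stimulus policies. *Economic Journal* 128, 2785–2811.

Halac, M., E. Lipnowski and D. Rappoport (2021). Rank uncertainty in organizations. *American Economic Review* 111, 757–786.

Heijmans, R. (2023). Unraveling coordination problems. arXiv:2307.08557.

Hofbauer, J. and G. Sorger (1999). Perfect foresight and equilibrium selection in symmetric potential games. *Journal of Economic Theory* 85, 1–23.

Hume, D. (1740). *A Treatise of Human Nature*, Book III.

Koh, A., S. Sanguanmoo and K. Uzui (2024). Informational puts. arXiv:2411.09191.

Krugman, P. (1991). History versus expectations. *Quarterly Journal of Economics* 106, 651–667.

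Levin, J. (2001). A note on global equilibrium selection in overlapping generations games. Working paper, Stanford University.

Matsui, A. and K. Matsuyama (1995). An approach to equilibrium selection. *Journal of Economic Theory* 65, 415–434.

Matsuyama, K. (1991). Increasing returns, industrialization, and indeterminacy of equilibrium. *Quarterly Journal of Economics* 106, 617–650.

Monderer, D. and L. Shapley (1996). Potential games. *Games and Economic Behavior* 14, 124–143.

Morris, S., D. Oyama and S. Takahashi (2022). On the joint design of information and transfers. Working paper.

Morris, S., D. Oyama and S. Takahashi (2024). Implementation via information design in binary-action supermodular games. *Econometrica* 92, 775–813.

Oyama, D., S. Takahashi and J. Hofbauer (2008). Monotone methods for equilibrium selection under perfect foresight dynamics. *Theoretical Economics* 3, 155–192.

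Sákovics, J. and J. Steiner (2012). Who matters in coordination problems? *American Economic Review* 102, 3439–3461.

Segal, I. (2003). Coordination and discrimination in contracting with externalities: Divide and conquer? *Journal of Economic Theory* 113, 147–181.

Shapley, L. (1971). Cores of convex games. *International Journal of Game Theory* 1, 11–26.

Ui, T. (2001). Robust equilibria of potential games. *Econometrica* 69, 1373–1380.

Winter, E. (2004). Incentives and discrimination. *American Economic Review* 94, 764–773.
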